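# Rigidity of nonnegatively curved ρ-Einstein shrinkers: the sharp range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge3$ and $\rho\neq0$. We prove that all complete noncompact gradient shrinking $\rho$-Einstein solitons of dimension $n$ with nonnegative sectional curvature are rigid if and only if $\rho\le \frac1{2(n-1)}$. No curvature bound is assumed. This proves the sectional curvature form of a conjecture of Catino and Mazzieri and shows that their range is optimal. For $|\rho|\le\frac1{2(n-1)}$, nonnegative radial sectional curvature alone implies rigidity.

## 1. Introduction

A *$\rho$-Einstein shrinker* is a connected Riemannian manifold $(M^n,g)$, $n\ge 3$, with a smooth function $f$ such that
$$\operatorname{Ric}+\nabla^2f=\Lambda g,\qquad \Lambda=\lambda+\rho R. \tag{1}$$
Here $R$ is the scalar curvature, and $\lambda>0$ and $\rho$ are constants. The shrinker is *rigid* if its universal cover is the product of an Einstein manifold and a Euclidean space, $\Lambda$ is constant, and $f=\frac\Lambda2|y|^2+\text{const}$ in the Euclidean variable $y$. It has *nonnegative radial curvature* if $\operatorname{Rm}(\cdot,\nabla f)\nabla f\ge0$, that is, if planes containing $\nabla f\ne0$ have nonnegative sectional curvature. Put
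$$\rho_n=\frac1{2(n-1)} .$$

### Previous results

Catino and Mazzieri [4] showed that for $\rho\ne0$ every such soliton is *rectifiable*: $|\nabla f|$ is constant on the components of the regular level sets of $f$. In [4, Section 6] they conjectured that for $\rho\le\rho_n$ every complete noncompact shrinker with "nonnegative (radial) sectional curvatures" is rigid. They also asked about rotationally symmetric noncompact shrinkers with positive curvature.

The best general result on the conjecture that we know of is due to Catino, Mazzieri and Mongodi [5, Theorem 1.2]. It gives rigidity when

- $0<\rho<\rho_n$,
- the curvature is bounded,
- $\operatorname{Ric}\ge0$, and
- the radial curvature is nonnegative.

Its model is a theorem of Petersen and Wylie [10] for rectifiable Ricci shrinkers. Huang [6, Theorem 1.4] proved that a complete shrinker with $0<\rho<\rho_n$, bounded nonnegative sectional curvature and $\operatorname{Ric}>0$ is compact. For $\rho=\rho_n$, rigidity is known in dimension three [4] and in the Bach-flat case [3]. Agila and Gomes [1] found a complete nonrigid shrinker with $n=3$ and $\rho=1/3$, whose radial curvature is negative.

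### New results

**Theorem A.** *Let $(M^n,g,f)$ be a complete noncompact $\rho$-Einstein shrinker. If $\rho=0$, assume that it is rectifiable. Then it is rigid in each of the following cases.*

*(a) $|\rho|\le\rho_n$ and the radial curvature is nonnegative.*

*(b) $\rho<\rho_n$, and the radial and Ricci curvatures are nonnegative outside a compact set.*

*(c) $\rho\le\rho_n$, $n\in\{3,5\}$, and the radial curvature is nonnegative.*

Part (a) removes both the curvature bound and the Ricci hypothesis from [5, Theorem 1.2]. It also covers the endpoint $\rho_n$ and an interval of negative $\rho$.

**Theorem B.** *For every $n\ge3$, $\lambda>0$ and $\rho>\rho_n$, there is a one-parameter family of pairwise nonisometric, complete, rotationally symmetric $\rho$-Einstein shrinkers on $\mathbb R^n$ with bounded, strictly positive sectional curvature. None of them is rigid.*

**Corollary C.** *Fix $n\ge3$ and $\rho\ne0$. All complete noncompact $n$-dimensional $\rho$-Einstein shrinkers with nonnegative sectional curvature are rigid if and only if $\rho\le\rho_n$.*

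The corollary follows from Theorem A(b) for $\rho<\rho_n$, Theorem A(a) for $\rho=\rho_n$, and Theorem B for $\rho>\rho_n$.

We do not settle the purely radial form of the conjecture when $\rho<-\rho_n$ and $n\notin\{3,5\}$. Proposition 7 restricts the possible counterexamples there.

The rigidity proof uses a first-order equation for the radial Ricci curvature $q$ along one ray. The Riccati equation makes $q$ integrable. A comparison argument, Lemma 6, replaces the Ricci hypothesis and shows that $q$ is eventually nondecreasing. Hence $q$ vanishes.

## 2. Quoted results

Write $S=\nabla^2f$, viewed also as an endomorphism, and set
$$\kappa=1-2(n-1)\rho,\qquad c=1-(n-1)\rho=\tfrac12(1+\kappa).$$
The following local identities are in [4] and [5, Lemma 2.2]:
$$\Delta f=n\Lambda-R,\qquad \kappa\nabla R=2\operatorname{Ric}(\nabla f),\qquad dR\wedge df=0, \tag{2}$$
$$\kappa\Delta R=\langle\nabla R,\nabla f\rangle+2(\Lambda R-|\operatorname{Ric}|^2). \tag{3}$$
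For $\rho=0$, the last identity in (2) follows from rectifiability and Hamilton's identity $R+|\nabla f|^2-2\lambda f=\text{const}$.

We use three further results.

**(F1)** If $\rho\notin\{1/n,\rho_n\}$, then $g$ and $f$ are real analytic in harmonic coordinates. See [5, Theorem 2.4], and [7] for $\rho=0$.

**(F2)** A complete gradient shrinking Ricci soliton with constant scalar curvature and $\operatorname{Rm}(\cdot,\nabla f)\nabla f=0$ is rigid [9, Theorem 1.2].

**(F3)** Consider a complete manifold of dimension at least three, and let $\operatorname{Ric}_{\min}$ be its least Ricci eigenvalue. Suppose a smooth function $\psi$ satisfies $0<\inf\psi\le\sup\psi<\infty$ and $-\Delta\psi+\operatorname{Ric}_{\min}\psi\ge\mu\psi$ for a constant $\mu>0$. Then the manifold is compact. This is the case $\gamma=1$ of Antonelli and Xu [2, Lemma 1].

In Sections 3–6, $M$ is complete and noncompact, $\rho\le\rho_n<1/n$, and (2) holds. The function $f$ is nonconstant, since otherwise $\operatorname{Ric}=\frac{\lambda}{1-n\rho}g$ and $M$ is compact by Myers' theorem.

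At a regular point of $f$, (2) shows that $\nu=\nabla f/|\nabla f|$ is an eigenvector of $\operatorname{Ric}$, and hence of $S$. Therefore the integral curves of $\nu$ are unit speed geodesics, and near a regular point both $|\nabla f|$ and $R$ are functions of $f$.

## 3. Reduction to a ray

In this section and the next, $\rho<\rho_n$. Thus $\kappa>0$ and (F1) applies. This section uses no curvature assumption, and we do not assume that the level sets of $f$ are compact.

Let $\Sigma$ be a component of a nonempty regular level set of $f$. Define
$$\gamma_x(t)=\exp_x(t\nu(x)),\qquad x\in\Sigma,\ t\in\mathbb R.$$
Since $\Sigma$ is closed in $M$, every point of $M$ has the form $\gamma_x(t)$ with $|t|$ equal to its distance from $\Sigma$.

Locally in $x$ and for small $|t|$, the values of $f$ and $R$ at $\gamma_x(t)$ are independent of $x$, and $\nabla f$ is tangent to $\gamma_x$. By analyticity in $t$ and connectedness of $\Sigma$, the same holds for all $x$ and $t$. We may therefore regard $f,R,\Lambda,\Delta f$ as analytic functions of $t$. With $u=f'$,
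$$\nabla f(\gamma_x(t))=u(t)\gamma_x'(t). \tag{4}$$
The zeros of $u$ are isolated. Set $q=\operatorname{Ric}(\gamma_x',\gamma_x')$. Then (1), (2) and (4) give
$$S\gamma_x'=u'\gamma_x',\qquad u'=\Lambda-q,\qquad \kappa R'=2uq. \tag{5}$$
In particular, $q$ is an analytic function of $t$ alone.

Varying $x$ produces an $(n-1)$-dimensional space $\mathcal J_x$ of Jacobi fields normal to $\gamma_x$. Any two of them satisfy $\langle J_1',J_2\rangle=\langle J_1,J_2'\rangle$. Differentiating (4) in $x$ gives
$$SJ=uJ'\qquad(J\in\mathcal J_x). \tag{6}$$
Call $t$ *focal* if a nonzero $J\in\mathcal J_x$ vanishes at $t$. By (6), every focal time is a zero of $u$.

At nonfocal times, define the symmetric endomorphism $A$ of $(\gamma_x')^\perp$ by $J'=AJ$. Put $H=\operatorname{tr}A$ and $Q=\operatorname{Rm}(\cdot,\gamma_x')\gamma_x'$. Then
$$A'+A^2+Q=0,\qquad H'=-|A|^2-q, \tag{7}$$
$$\operatorname{Ric}|_{(\gamma_x')^\perp}=\Lambda I-uA,\qquad R=q+(n-1)\Lambda-uH. \tag{8}$$
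Thus $H$ and $|A|^2$ are independent of $x$. The function $H$ is the logarithmic derivative of the analytic Jacobi determinant, so its poles are exactly the focal times. Hence the focal times are also independent of $x$.

**Lemma 1.** *The distance from $\Sigma$ is unbounded.*

*Proof.* Suppose it is bounded. Then $M=\{\gamma_x(t):x\in\Sigma,\ |t|\le t_*\}$ for some $t_*$. Hence $f$, $|\nabla f|$, $R$ and $\Delta f$ are bounded, and $R$ attains its minimum. At a minimum point, (3) gives $\Lambda R\ge R^2/n$, that is, $\lambda R\ge(1/n-\rho)R^2$. So $R\ge0$ on $M$.

Let $s=\max\{0,-\rho/(1-n\rho)\}\in[0,1)$. Then
$$\Lambda-s\Delta f\ge\lambda_0>0,$$
where $\lambda_0=\lambda$ if $\rho\ge0$, and $\lambda_0=\lambda/(1-n\rho)$ if $\rho<0$.

We use a standard warped product construction for the Bakry–Émery tensor (compare [8]). Give $M\times\mathbb S^k$, $k\ge 2$, the complete metric
$$\hat g=g+\varepsilon^2e^{-2f/k}g_{\mathbb S^k}.$$
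Its Ricci tensor has no mixed terms and equals $\Lambda g-\frac1k\,df\otimes df$ on $TM$. On the sphere factor its eigenvalue is
$$(k-1)\varepsilon^{-2}e^{2f/k}+\tfrac1k(\Delta f-|\nabla f|^2).$$
Taking $k$ large and then $\varepsilon$ small, we obtain $\widehat{\operatorname{Ric}}_{\min}\ge\Lambda-\lambda_0/2$.

On functions pulled back from $M$ we have $\hat\Delta=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. For $\psi=e^{sf}$ this gives
$$-\frac{\hat\Delta\psi}{\psi}+\widehat{\operatorname{Ric}}_{\min}\ge-s\Delta f+s(1-s)|\nabla f|^2+\Lambda-\frac{\lambda_0}2\ge\frac{\lambda_0}2 .$$
By (F3), $M\times\mathbb S^k$ is compact, a contradiction. ∎

**Lemma 2.** *After reversing the direction of $t$ if necessary, no positive time is focal, and $d(\gamma_x(t),\Sigma)=t$ for all $x\in\Sigma$ and $t>0$.*

*Proof.* By Lemma 1, after a possible reversal, there are $x_j$ and $t_j\to+\infty$ with $d(\gamma_{x_j}(t_j),\Sigma)=t_j$. A shortest geodesic from $\Sigma$ has no interior focal point, so no positive time is focal.

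By continuity it suffices to prove the distance formula when $u(t)\ne0$. If it fails, then $\gamma_x(t)=\gamma_y(t')$ for some $y\in\Sigma$ and $|t'|<t$. Both geodesics are tangent to $\nabla f\ne0$ at this point. Hence $\gamma_x(\tau)=y$ for one of the positive numbers $\tau=t\pm t'$.

The connected set $\{\gamma_z(\tau):z\in\Sigma\}$ lies in one level set of $f$ and meets $\Sigma$, so it is contained in $\Sigma$. This contradicts the choice of $x_j$ once $t_j>\tau$. ∎

In particular, each $\gamma_x(t)$ leaves every compact set as $t\to+\infty$.

## 4. Proof of Theorem A(a) and (b) for $\rho<\rho_n$

Assume that the radial curvature is nonnegative outside a compact set, and fix $\gamma=\gamma_x$. By Lemma 2, there is $a\in\mathbb R$ such that $A$ is defined and $Q\ge0$ on $(a,\infty)$. At the isolated zeros of $u$, the inequality $Q\ge0$ holds by continuity. For any such $a$ we use the variable $r=t-a$.

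The first lemma is the usual Riccati comparison. Its lower bound for $A$ is also used in [5, 10].

**Lemma 3.** *For $r>0$ we have $0\le A\le r^{-1}I$, $q\ge0$, and $\int_r^\infty q\le H(r)$.*

*Proof.* For a parallel unit normal field $E$, the function $\varphi=\langle AE,E\rangle$ satisfies $\varphi'\le-\varphi^2$. A negative value would force blow-up in finite forward time, so $\varphi\ge0$. If $\varphi(r)>0$, then $\varphi>0$ and $(1/\varphi)'\ge1$ on $(0,r]$, whence $\varphi(r)\le1/r$. Finally, $q=\operatorname{tr}Q\ge0$, $H'\le-q$ and $H\ge0$. ∎

**Lemma 4.** $\liminf_{r\to\infty}u(r)/r>0$.

*Proof.* Eliminating $R$ and $\Lambda$ from $\Lambda=\lambda+\rho R$, (5) and (8) gives
$$cu'=\lambda-\rho uH-(1-n\rho)q.$$
Since $\rho<\rho_n$, we have $c>0$ and $\delta:=(n-1)|\rho|/c<1$. Put
$$U=u-\frac{1-n\rho}{c}\int_r^\infty q,\qquad b=\frac\lambda{4c}.$$
By Lemma 3, $0\le u-U\to0$ and $0\le H\le(n-1)/r$. So for $r\ge r_1$, with $r_1$ large,
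$$U'\ge4b-\delta|u|/r\ge2b-\delta|U|/r.$$
For any $C>0$, the function $\ell=br-Cr^\delta$ satisfies $\ell'<2b-\delta|\ell|/r$. Choose $C$ with $\ell(r_1)<U(r_1)$. The two differential inequalities exclude a first point where $U=\ell$. Hence $u\ge U>\ell$ on $[r_1,\infty)$. ∎

Define
$$W=\Lambda H-u|A|^2=\operatorname{tr}\big(A\circ\operatorname{Ric}|_{(\gamma')^\perp}\big).$$
Differentiate $q=R-(n-1)\Lambda+uH$. By (5) and (7),
$$q'=\frac{2c}{\kappa}uq+(\Lambda-q)H-u(|A|^2+q).$$
Since $2c=1+\kappa$, this becomes
$$q'=\Big(\frac u\kappa-H\Big)q+W. \tag{9}$$

**Lemma 5.** *If $W\ge-\alpha Hq$ for some constant $\alpha\ge 0$ and all large $r$, then $q\equiv0$. If $q\equiv0$, the soliton is rigid.*

*Proof.* By (9) and Lemmas 3 and 4,
$$q'\ge\big(u/\kappa-(1+\alpha)H\big)q\ge0$$
for large $r$. A nonnegative, nondecreasing, integrable function on a half-line is zero. By analyticity, $q\equiv0$ on $\mathbb R$.

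Now suppose $q\equiv0$. By (5), $R$ is constant on $M$ and $u'=\Lambda$. The constant $\Lambda$ is positive by Lemma 4, so (1) is a shrinking Ricci soliton equation. The endomorphism $\operatorname{Rm}(\cdot,\nabla f)\nabla f$ has trace $u^2q=0$ and is nonnegative outside a compact set. It therefore vanishes on a nonempty open set, and by analyticity on all of $M$. Apply (F2). ∎

**Proof of (b).** For large $r$, both $A$ and $\operatorname{Ric}$ are nonnegative. Hence $W\ge0$, and Lemma 5 applies. ∎

Now suppose that the radial curvature is nonnegative everywhere. If $u$ has no zero, then $A$ is defined on all of $\mathbb R$. Letting $a\to-\infty$ in Lemma 3 gives $A=0$. Then $q=0$ and the soliton is rigid.

Otherwise, by Lemma 4, $u$ has a largest zero, and we take this zero as $a$. This is allowed because focal times are zeros of $u$. In the variable $r$ we then have, along every $\gamma_x$,
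$$u(0)=0,\qquad\text{and}\qquad u>0,\quad q\ge0,\quad0\le A\le r^{-1}I\quad\text{for }r>0. \tag{10}$$

**Lemma 6.** *Assume (10) and $-\rho_n\le\rho<\rho_n$. With $\alpha=\max\{0,-2\rho\}$, we have $W\ge-\alpha Hq$ for all $r>0$.*

*Proof.* Set
$$X=r\Lambda-u+\alpha rq.$$
By (10), $|A|^2\le H/r$, so
$$W\ge H\Big(\Lambda-\frac ur\Big)=H\Big(\frac Xr-\alpha q\Big). \tag{11}$$
It suffices to show that $X\ge0$. By (5) and (9),
$$X'=\frac{2\rho+\alpha}{\kappa}\,ruq+(1+\alpha)q+\alpha r(W-Hq).$$
The first term is nonnegative. The assumption $\rho\ge-\rho_n$ gives $0\le\alpha rH\le\alpha(n-1)\le1$. Using (11), we obtain
$$X'\ge\alpha HX+(1+\alpha)(1-\alpha rH)q\ge\alpha HX.$$

Suppose $X(r_1)<0$ for some $r_1>0$. Let $(r_0,r_1]$, with $r_0\ge0$, be the maximal interval of this form on which $X<0$. On it, $X'\ge\alpha HX\ge X/r$. So $X/r$ is nondecreasing there, and
$$X(r)/r\le X(r_1)/r_1<0.$$
But as $r\downarrow r_0$, the quotient $X/r$ tends to $0$ if $r_0>0$. If $r_0=0$, it tends to
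$$\Lambda(0)-u'(0)+\alpha q(0)=(1+\alpha)q(0)\ge0.$$
Both cases are contradictions. ∎

Lemmas 5 and 6 prove (a) for $-\rho_n\le\rho<\rho_n$.

## 5. Proof of Theorem A(a) for $\rho=\rho_n$

Here (F1) is not available, so we argue directly. Since $\kappa=0$, (2) gives $\operatorname{Ric}(\nabla f)=0$. The endomorphism $\operatorname{Rm}(\cdot,\nabla f)\nabla f$ is nonnegative and traceless, hence zero. By (F2), it remains to show that $\Lambda$ is a positive constant.

Let $\gamma:(a,b)\to M$ be a maximal integral curve of $\nu$ in the regular set. Put $u=|\nabla f|\circ\gamma>0$. Let $A=u^{-1}S|_{\nu^\perp}$ be the shape operator of the level sets, and let $H=\operatorname{tr}A$. By completeness and maximality, $u\to0$ at any finite endpoint.

We have $u'=\Lambda$ and $R=2(n-1)(\Lambda-\lambda)$. So the trace identity in (2) reads
$$u'+\frac{uH}{n-1}=2\lambda.$$
The Riccati equation is $A'=-A^2$. Hence $A$ is diagonal in a parallel orthonormal frame, and its nonzero eigenvalues have the form $1/(t-c_i)$ with $c_i\notin(a,b)$. Put $v=\prod_i|t-c_i|^{1/(n-1)}$, an empty product being $1$. Then
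$$(uv)'=2\lambda v. \tag{12}$$

The positive increasing function $uv$ cannot tend to zero at $b$, so $b=\infty$. Consequently all $c_i\le a$. Since $\gamma$ was arbitrary, **$A\ge0$ at every regular point of $f$**.

If $a=-\infty$, there are no $c_i$ and $u'=2\lambda$ on $\mathbb R$, contradicting $u>0$. So we may take $a=0$. Let $j\in\{0,\dots,n-1\}$ be the number of indices with $c_i=0$. By (12),
$$u(t)=\frac{2\lambda}{v(t)}\int_0^tv,\qquad u'(0)=\frac{2\lambda(n-1)}{n-1+j}>0. \tag{13}$$

Extend $\gamma$ as a geodesic through $t=0$. The function $\langle\nabla f,\gamma'\rangle$ has a simple zero at $0$, so $\gamma(t)$ is a regular point for small $t\ne0$. Also $\Lambda(\gamma(0))=u'(0)>0$. At any regular point the eigenvalues of $S$ are $\Lambda$ and those of $|\nabla f|A$. Thus $S\ge0$ at $\gamma(t)$ for all small $|t|$.

Suppose some $c_i<0$, and let $E$ be the corresponding parallel unit field. For $t>0$ we have $S(E,E)=u/(t-c_i)$. The smooth function $S(E,E)$ therefore vanishes at $t=0$ with positive derivative. It is then negative for small $t<0$, a contradiction.

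So all $c_i$ are zero. By (13), $u$ is linear, and along $\gamma$
$$\Lambda=u'=\frac{2\lambda(n-1)}{n-1+j}.$$
Hence $\Lambda$ takes finitely many values on the regular set, all positive. On the interior of the critical set, $\Delta f=0$, so $\Lambda=\lambda/(1-n\rho)>0$ there. The union of these two sets is dense. By continuity and connectedness, $\Lambda$ is a positive constant. ∎

## 6. Proof of Theorem A(c)

By part (a), we may assume $\rho<0$. Part (c) then follows from the next proposition, because no integer $m\le n$ satisfies its conclusion when $n=3$ or $n=5$.

**Proposition 7.** *Let $\rho<0$. Suppose that a complete noncompact $\rho$-Einstein shrinker with nonnegative radial curvature is not rigid. Then $f$ has a critical point at which the rank $m$ of $\nabla^2f$ is even, at least $4$, and different from $n-1$.*

*Proof.* By Section 4, we may assume (10), and $q\not\equiv0$. By (5) and analyticity, $R$ is nondecreasing and nonconstant on $r\ge0$. In this proof all $\gamma_x$ are parametrized by $r$.

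*Step 1: the behaviour at infinity.* By (8), $cR\le(n-1)\lambda+q$. Since $\liminf_{r\to\infty}q=0$, the monotone function $R$ has a finite limit $R_\infty$. Then (5) and Lemmas 3 and 4 give
$$\int_1^\infty rq\,dr<\infty,\qquad \frac ur\to\Lambda_\infty:=\lambda+\rho R_\infty>0.$$
Put $B=rA$, so that $0\le B\le I$. The function $P=\operatorname{tr}(B-B^2)\ge0$ depends only on $r$, and (7) gives
$$(rH)'=P/r-rq.$$
Since $rH$ is bounded, $\int_1^\infty P\,dr/r<\infty$ and $rH$ has a limit $h\ge0$. Evaluating (8) along a sequence on which $q\to0$ gives
$$R_\infty=(n-1-h)\Lambda_\infty. \tag{14}$$
If $h=0$, then $uH\to0$, so $W\ge H(\Lambda-uH)\ge0$ for large $r$. Lemma 5 would then give $q\equiv0$. Hence $h>0$.

*Step 2: the critical point.* Fix $x_0\in\Sigma$ and put $o=\gamma_{x_0}(0)$. Let $V\subset T_oM$ be spanned by $\gamma_{x_0}'(0)$ and the vectors $J'(0)$ with $J\in\mathcal J_{x_0}$ and $J(0)=0$. Set $m=\dim V$. The symmetry relation for $\mathcal J_{x_0}$ and a dimension count give
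$$V^\perp=\{J(0):J\in\mathcal J_{x_0}\}.$$
By (5), (6) and the derivative of (6), we have $S=u'(0)I$ on $V$ and $S=0$ on $V^\perp$.

The function $\Delta f=n\lambda-(1-n\rho)R$ is nonincreasing in $r$. By (14), its limit is $(1+h)\Lambda_\infty>0$. Hence $mu'(0)=(\Delta f)(0)>0$. It follows that $u'(0)>0$, that $m=\operatorname{rank}S_o$, and that $m$ is independent of $x_0$.

The function $R-(n-m)\Lambda$ equals $mq(0)\ge0$ at $r=0$. It is nondecreasing and nonconstant, and its limit is $(m-1-h)\Lambda_\infty$. Therefore
$$0<h<m-1. \tag{15}$$

The map $x\mapsto\gamma_x(0)$ on $\Sigma$ has constant rank $n-m$. Its fibre over $o$ is an $(m-1)$-manifold, which is compact because it is closed and bounded in $M$. The map $x\mapsto\gamma_x'(0)$ sends this fibre injectively into the unit sphere $\mathbb S(V)$. This sphere is connected by (15), so the map is onto by invariance of domain. Thus every geodesic $r\mapsto\exp_o(re)$ with $e\in\mathbb S(V)$ is one of the $\gamma_x$.

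*Step 3: the directions in $V^\perp$.* Let $E\in V^\perp$ be a unit vector, extended in parallel along $\exp_o(re)$. The function $\varphi_e=\langle AE,E\rangle$ is nonnegative and nonincreasing. Since $S(E,E)=u\varphi_e$,
$$u'(0)\,\varphi_e(0+)=(\nabla_eS)(E,E).$$
The left side is nonnegative and the right side is odd in $e$, so both vanish. Hence $\varphi_e\equiv0$. This gives $AE=0$ and, by (7), $\langle QE,E\rangle=0$.

If $m=n-1$, summing over an orthonormal basis of $V$ gives $\operatorname{Ric}_o(E,E)=0$. But $\operatorname{Ric}_o(E,E)=\Lambda(0)=u'(0)+q(0)>0$. So $m\ne n-1$.

*Step 4: parity.* Fix $r>0$ and transport $B$ back to $o$ along $\exp_o(re)$. By Step 3, the result vanishes on $V^\perp$. It therefore defines a continuous field of symmetric endomorphisms of $V\cap e^\perp=T_e\mathbb S(V)$.

Choose $r_i\to\infty$ with $P(r_i)\to0$. Along this sequence, the eigenvalues approach $\{0,1\}$ uniformly in $e$, and their sum tends to $h$. Thus $h$ is an integer. For large $i$, the eigenspaces with eigenvalue greater than $1/2$ form a subbundle of $T\mathbb S^{m-1}$ of rank $h$.

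By (15), $m\ge3$ and $T\mathbb S^{m-1}$ splits into two bundles of positive rank. Both are orientable, and their Euler classes lie in zero cohomology groups. Hence $\chi(\mathbb S^{m-1})=0$, so $m$ is even. ∎

## 7. Proof of Theorem B

Let $\eta=2(n-1)\rho-1>0$, so that $1-2c=\eta$. We look for $g=dr^2+w(r)^2g_{\mathbb S^{n-1}}$ and $f=f(r)$. Put
$$p=w',\qquad v=\frac{f'}w,\qquad K=-\frac{w''}w,\qquad L=\frac{1-p^2}{w^2}.$$
Every sectional curvature lies between $K$ and $L$. The radial and tangential Ricci eigenvalues are $(n-1)K$ and $K+(n-2)L$. The corresponding eigenvalues of $\nabla^2f$ are $vp+wv'$ and $vp$. So (1) is equivalent to
$$\eta K=vp+(n-2)cL-\lambda,\qquad wv'=(n-2)(L-K). \tag{16}$$
Together with $w'=p$ and $p'=-wK$, this is a regular first-order system for $(w,p,v)$ on $\{w>0\}$.

**Smooth solutions near the origin.** Take any $\varepsilon>0$ so small that
$$v_0:=\lambda+\big(\eta-(n-2)c\big)\varepsilon\ge\lambda/2,\qquad n\eta\varepsilon\le\lambda/2. \tag{17}$$
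Use $z=w^2$ as the independent variable and $Y=(L,v)$ as the unknown. Set $p=\sqrt{1-zL}$, and define $K(z,Y)$ by the first equation in (16). The identity $-w''/w=L+z\,dL/dz$ turns the system into
$$z\frac{dY}{dz}=G(z,Y):=(K-L)\Big(1,\,-\frac{n-2}{2p}\Big). \tag{18}$$
At $z=0$ and $Y_0=(\varepsilon,v_0)$ we have $K=L=\varepsilon$, so $G(0,Y_0)=0$. The matrix $\partial_YG(0,Y_0)$ has rank one and trace
$$\frac{(n-2)c}\eta-1-\frac{n-2}{2\eta}=-\frac n2 .$$
Hence the smooth autonomous system $\dot z=z$, $\dot Y=G(z,Y)$ has an equilibrium at $(0,Y_0)$ with eigenvalues $1,0,-n/2$. Its strong unstable manifold is a smooth curve transverse to $\{z=0\}$. This curve is the graph of a smooth solution $Y(z)$ of (18) near $z=0$, with $Y(0)=Y_0$.

In Cartesian coordinates $y\in\mathbb R^n$ with $|y|=w$, we have
$$g=g_{\mathrm{Eucl}}+\frac{L}{p^2}\Big(\sum_i y_i\,dy_i\Big)^2,\qquad \frac{df}{dz}=\frac v{2p}.$$
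Since $L,p,v$ are smooth functions of $z=|y|^2$, both $g$ and $f$ are smooth at the origin.

**Global existence and positivity.** Let $r$ be the distance from the origin. Let $(0,r_*)$ be the maximal interval on which the solution exists and $w,p,v,K$ are all positive. Put $D=L-K$. Differentiating the definition of $L$ and the first equation in (16), and using $1-2c=\eta$, gives
$$L'=-2\frac pwD,\qquad K'=(n-2)\frac pwD-\frac{vwK}\eta. \tag{19}$$
Consequently
$$(w^nD)'=\frac{w^{n+1}vK}{\eta},\qquad\Big(K+\frac{n-2}2L\Big)'=-\frac{vwK}\eta. \tag{20}$$

The first identity in (20) shows that $D>0$ on $(0,r_*)$. By (16) and (19), $v$ increases and $L$ decreases. Thus
$$v\ge v_0,\qquad 0<K<L<\varepsilon.$$
Integrating the second identity in (20) and using (17), we get
$$0\le1-p(r)=\int_0^rwK\le\frac\eta{v_0}\cdot\frac{n\varepsilon}2\le\frac12 .$$
Hence $1/2\le p\le1$ and $r/2\le w\le r$. Moreover,
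$$v'=-\frac{n-2}{2p}L'\le-(n-2)L',$$
so $v\le v_0+(n-2)\varepsilon$. Finally, (19) gives $K'\ge-vwK/\eta$, so $K$ has a positive lower bound on every bounded subinterval of $(0,r_*)$.

If $r_*$ were finite, these bounds would allow the solution to be continued past $r_*$ with $w,p,v,K$ still positive. Hence $r_*=\infty$.

We obtain a complete shrinker on $\mathbb R^n$ whose sectional curvatures lie in $(0,\varepsilon]$. The vector field $\nabla f$ is complete as well, since $|\nabla f|=vw$ grows at most linearly. The maximum sectional curvature is $\varepsilon$, attained at the origin, so different values of $\varepsilon$ give nonisometric metrics. A noncompact rigid shrinker has planes of zero curvature, so none of these examples is rigid. ∎
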